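\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
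\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}

\title[K-semistability at general points]{K-semistability at general points of moduli spaces of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a Fano variety satisfies the valuative inequality of
K-semistability at a very general point, unless its tangent sheaf has a
proper saturated subsheaf of positive degree which is invariant under all
automorphisms. On $\SU_C(n,L)$ we show that such a subsheaf has corank at most
$3n-3$. We deduce that, for every curve $C$ of genus $g\geq14$, every
$n\geq2$ and every determinant $L$, no divisorial valuation whose center
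passes through a very general bundle is destabilizing. The varieties are
allowed to be singular.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A K-semistable Fano variety has slope semistable tangent sheaf, and Xu and
Zhuang recently proved by algebraic methods that this sheaf is even
polystable \cite{XZ26b}. The converse is false. This paper asks how much of
K-semistability can be recovered from the subsheaves of the tangent sheaf.

The motivating example is the moduli space $\SU_C(n,L)$ of semistable
bundles of rank $n$ and determinant $L$ on a smooth complex projective curve
$C$ of genus $g\geq2$. Its tangent sheaf is stable, by Hwang \cite{Hwa00} in
rank two and odd degree and by Wang and Wen \cite{WW26} in general. Its
K-stability is Problem~9(1) in \cite{XZ26a}. In rank two and odd degree,
Keller settled this problem for a general curve, and Cheltsov and Ross
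settled it for every curve; see \cite[Theorem~1.1 and \S1.3]{CR26}. The
latter proof uses properties of Prym varieties which are special to rank two.

Throughout, a Fano variety is a complex projective klt variety $X$ of
dimension $N\geq2$ with $-K_X$ ample. For a prime divisor $P$ on a birational
model $\mu:Y\to X$ and $v=\ord_P$, let $A(v)$ be the log discrepancy, let
$c_X(v)=\mu(P)$ be the center, and put
\[
 S(v)=\frac1{(-K_X)^N}\int_0^\infty
 \operatorname{vol}(-\mu^*K_X-tP)\,dt,\qquad
 \delta_x(X)=\inf_{x\in c_X(v)}\frac{A(v)}{S(v)}.
\]
By the Fujita--Li criterion \cite{Fuj19,Li17}, $X$ is K-semistable if and
only if $\delta_x(X)\geq1$ for all $x\in X$. Our first result is a partial
converse to the implication recalled above.

\begin{theorem}\label{thm:general}
Let $X$ be a Fano variety. Suppose that every $\Aut(X)$-invariant saturated
subsheaf $0\neq\GG\subsetneq T_X$ satisfies
$c_1(\GG)\cdot(-K_X)^{N-1}\leq0$. Then $\delta_x(X)\geq1$ for very general
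$x\in X$.
\end{theorem}

\begin{corollary}\label{cor:index}
If $X$ is a Fano manifold with $\Pic(X)=\mathbb ZK_X$, then
$\delta_x(X)\geq1$ for very general $x\in X$.
\end{corollary}

Semistability of $T_X$ cannot replace the hypothesis of
Theorem~\ref{thm:general}. The blow-up of $\Pp^2$ at a point has semistable
tangent bundle, but every fiber of its ruling has $A=1$ and $S=13/12$.
For $\SU_C(n,L)$ we do not verify this hypothesis. We show instead that the
subsheaves which could violate it have small corank, and we treat them by a
separate argument.

\begin{theorem}\label{thm:main}
Let $C$ be any smooth complex projective curve of genus $g\geq14$, let
$n\geq2$, and let $L$ be any line bundle on $C$. Then
\[
 \delta_x\bigl(\SU_C(n,L)\bigr)\geq1
\]
for a very general point $x\in\SU_C(n,L)$.
\end{theorem}

The theorem covers all divisorial valuations whose center contains $x$. The
genus bound is independent of the rank, and $n$ and $\deg L$ need not be
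coprime. The theorem does not solve \cite[Problem~9(1)]{XZ26a}: it gives a
non-strict inequality, and it says nothing about valuations whose centers
consist of special bundles.

We outline the proof. Fix a large divisible $k$, and let $\delta_k$ be the
generic value of the local stability threshold of $|-kK_X|$.

\begin{itemize}[leftmargin=4.5em]
\item[Step 1.]
Through a general point there is a smallest center of a valuation computing
$\delta_k$. These centers are the leaves of an $\Aut(X)$-invariant foliation
$\FF_k\subsetneq T_X$; see Proposition~\ref{prop:foliation}.

\item[Step 2.]
We move the point along a complete curve $B$. The resulting valuations filter
the trivial bundle $H^0(X,-kK_X)\otimes\OO_B$, so the graded pieces have total
degree zero. If $\FF_k^\vee$ is nef on $B$, semipositivity then forces
$\delta_k\geq1$; see Proposition~\ref{prop:curve}. This proves
Theorem~\ref{thm:general}.

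\item[Step 3.]
On $\SU_C(n,L)$, Hecke curves and the action of $\Pic^0(C)[n]$ show that an
invariant subsheaf of positive degree has corank at most $3n-3$; see
Theorem~\ref{thm:corank}.

\item[Step 4.]
Thus $\delta_k<1$ would force the leaves to have small codimension. We bound
the degree of their normal sheaves from above and from below, and the two
bounds are incompatible for $g\geq14$.
\end{itemize}

Several ingredients come from earlier work. Step~1 is a local form of
Zhuang's minimal destabilizing center \cite{Zhu21}. The use of bases
compatible with two filtrations, and of hyperplane sections to exploit a
large center, is due to Abban and Zhuang \cite{AZ22}. Step~2 adapts
Kawamata's proof of subadjunction \cite{Kaw98}. Singular anticanonical
divisors at a moving point were studied by Ran--Clemens \cite{RC00} and
McKernan \cite{McK02}, and Lyu and Zhang \cite{LZ26} use ordinary jets to
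bound the number of anticanonical sections when $T_X$ is semistable. Here
arbitrary valuations have to be controlled. Step~3 starts from the degree
estimate and the divisibility argument of \cite{WW26}, and uses an observation
of Flanders \cite{Fla62} on spaces of matrices of bounded rank.

Only Step~4 needs more than $g\geq3$, which suggests the following question.

\begin{question}
Does Theorem~\ref{thm:main} hold for every $g\geq2$?
\end{question}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:foliation} constructs the foliations $\FF_k$.
Section~\ref{sec:positivity} proves Theorem~\ref{thm:general} and
Corollary~\ref{cor:index}. Section~\ref{sec:hecke} studies subsheaves and
twisted forms on $\SU_C(n,L)$. Section~\ref{sec:leaves} proves the two degree
estimates and Theorem~\ref{thm:main}.

\section{Stability thresholds and their foliations}\label{sec:foliation}

\subsection{Basis type divisors}

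Let $X$ be a Fano variety, and choose $k$ such that $-kK_X$ is Cartier and
very ample. Put $W=H^0(X,-kK_X)$ and $q=\dim W$. A \emph{basis type divisor}
is a $\Q$-divisor
\[
 D=\frac1{kq}\sum_{i=1}^q\operatorname{div}(s_i)\sim_\Q-K_X,
\]
where $s_1,\ldots,s_q$ is a basis of $W$. All valuations below are divisorial.
Set $S_k(v)=\max_Dv(D)$, and call $D$ \emph{adapted} to $v$ if it attains the
maximum. This happens when the basis is compatible with the filtration of $W$
defined by $v$. Two filtrations always have a common compatible basis
\cite[Lemma~3.1]{AZ22}, so some $D$ is adapted to any two given valuations.
Moreover, $S_k(v)\to S(v)$ as $k\to\infty$ \cite{BJ20}. Put
\[
 \delta_{k,x}=\inf_{x\in c_X(v)}\frac{A(v)}{S_k(v)}=\inf_D\lct_x(X;D).
\]

\subsection{The smallest centers}

\begin{proposition}\label{prop:foliation}
There are a rational number $\delta_k>0$, a smooth dense open subset
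$X_k\subset X$, and a nonconstant smooth morphism $X_k\to T_k$ with
irreducible fibers, with the following properties. Let $K\supset\C$ be an
algebraically closed field, let $x\in X_k(K)$, and let $F_x\subset X_K$ be the
closure of the fiber through $x$.
\begin{enumerate}
\item We have $\delta_{k,x}=\delta_k$ on $X_K$.
\item The subvariety $F_x$ is the center of a valuation $v$ with
$A(v)=\delta_kS_k(v)$, and it is the smallest such center containing $x$.
\end{enumerate}
The saturated subsheaf $\FF_k\subsetneq T_X$ extending $T_{X_k/T_k}$ is
invariant under $\Aut(X)$.
\end{proposition}

\begin{proof}
The bases of $W$ form a variety. Stratify it so that, after finite \'etale
covers of the strata, the pairs $(X,D)$ have simultaneous log resolutions.
Then $(x,D)\mapsto\lct_x(X;D)$ is constructible and takes finitely many
values. The log canonical (lc) centers at these thresholds form finitely many
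algebraic families. In particular, the infimum defining $\delta_{k,x}$ is
attained and rational, and $x\mapsto\delta_{k,x}$ is constructible. This
description is compatible with extension of the ground field.

Fix a smooth point $x$. Call $v$ a minimizer at $x$ if $x\in c_X(v)$ and
$A(v)=\delta_{k,x}S_k(v)$. For every $D$, the pair $(X,\delta_{k,x}D)$ is lc
near $x$, and its lc places whose centers contain $x$ are minimizers. Given
two minimizers, choose $D$ adapted to both. Their centers are then lc centers
of this pair. Near $x$, an intersection of lc centers is a union of lc centers
\cite[Theorem~7.8]{Kol13}. Hence a center $F_x$ of least dimension is
contained in the center of every minimizer at $x$.

By the first paragraph, $\{(x,x'):x'\in F_x\}$ is constructible. Choose a
smooth dense open set on which $\delta_{k,x}$ and $\dim F_x$ are constant. If
$x$ and $x'$ lie in it and $x'\in F_x$, then $F_x$ is the center of a
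minimizer at $x'$. Thus $F_{x'}\subset F_x$, and equality holds by dimension.
The $F_x$ are therefore the closures of the fibers of a rational map to the
Hilbert scheme of $X$. Shrinking the open set gives $X_k\to T_k$. Since the
assignment $x\mapsto F_x$ commutes with automorphisms, $\FF_k$ is invariant.
\end{proof}

We call the subvarieties $F_x$ the \emph{leaves} of $\FF_k$; they may be
points. Suppose that $\delta_k\geq1$ for infinitely many $k$. If $x$ lies in
all the corresponding $X_k$ and $x\in c_X(v)$, then $S_k(v)\leq A(v)$ for these
$k$, and hence $S(v)\leq A(v)$. Consequently,
\begin{equation}\label{eq:limit}
 \delta_k\geq1\text{ for infinitely many }k
 \quad\Longrightarrow\quad
 \delta_x(X)\geq1\text{ for very general }x.
\end{equation}

\section{Semipositivity and the general criterion}\label{sec:positivity}

In this section we fix $k$ and write $\delta=\delta_k$ and $\FF=\FF_k$.

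\subsection{A valuation centered at the point}

We first replace a minimizer by a valuation centered at $x$ which still
distinguishes the tangent space of the leaf.

\begin{lemma}\label{lem:valuation}
Let $K\supset\C$ be algebraically closed, let $x\in X_k(K)$ have maximal ideal
$\mm$, and put $F=F_x$. There are a rational number $\tau\geq0$ and a valuation
$v=\ord_P$ on $X_K$ with center $x$ such that:
\begin{enumerate}
\item $A(w)\geq\delta S_k(w)+\tau w(\mm)$ whenever $x\in c_{X_K}(w)$, with
equality for $w=v$;
\item either $\tau=0$ or $v(I_F)>v(\mm)$;
\item for some ideal $\mathfrak b$ and rational $t>0$, the pair
$(X_K,\mathfrak b^t)$ is lc near $x$ and has $v$ as its only lc place there.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near $x$. Let $\tau$ be the largest number such that
$(X_K,\delta D,\mm^\tau)$ is lc for every basis type divisor $D$. The
stratification used in Proposition~\ref{prop:foliation} shows that $\tau$ is
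rational and is the threshold for some $D$. Thus the inequality in (i) holds,
and it is an equality for some $v_1$ with center $x$. Let $v_0$ be a minimizer
with center $F$, and fix $D$ adapted to $v_0$ and $v_1$. Put
\[
 a(w)=A(w)-\delta w(D)-\tau w(\mm)\geq0.
\]
Then $a(v_0)=a(v_1)=0$, and every $w$ with $a(w)=0$ gives equality in (i).
When quoting results on pairs, we replace powers of $\mm$ by general
$\Q$-divisors which they define.

If $\tau=0$, put $w_0=v_1$, $\mathfrak c=\mm$ and $\kappa=0$. Suppose that
$\tau>0$, so that $F\neq\{x\}$. On a dlt modification of
$(X_K,\delta D,\mm^\tau)$, the center $Z_0$ of $v_0$ is an lc center mapping
onto $F$, and the center of $v_1$ maps to $x$. By
\cite[Theorem~4.40]{Kol13}, $Z_0$ contains an lc center $Z_1$ mapping to $x$.
At the generic point of $Z_1$, take the monomial valuation $w_0$ with weight
one on the boundary components containing $Z_0$, and with a small positive
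rational weight on the other components containing $Z_1$. It has center $x$
and satisfies $a(w_0)=0$. As the small weight tends to zero, so does
$w_0(\mm)$, whereas $w_0(I_F)\geq1$. We may thus assume
$w_0(I_F)>w_0(\mm)$. Put $\mathfrak c=I_F+\mm^2$, and choose an integer
$\kappa$ with
\begin{equation}\label{eq:kappa}
 A(w_0)+\kappa w_0(\mm)<\kappa w_0(\mathfrak c).
\end{equation}

In either case, for small rational $\eps>0$ consider the klt pair
\[
 \bigl(X_K,(1-\eps)\delta D,\mm^{(1-\eps)\tau-\eps\kappa}\bigr).
\]
Its log discrepancy function is
$a_\eps(w)=(1-\eps)a(w)+\eps\bigl(A(w)+\kappa w(\mm)\bigr)$.
The lc threshold of $\mathfrak c$ for this pair is at most
$a_\eps(w_0)/w_0(\mathfrak c)$, which tends to zero with $\eps$. Fix a log
resolution of $D$, $\mm$ and $\mathfrak c$. For small $\eps$, the divisors on
it which compute the threshold satisfy $a=0$. Every valuation computing the
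threshold is monomial in these divisors, so it also satisfies $a=0$.

The threshold of an $\mm$-primary ideal on a klt pair is computed by the
exceptional divisor $P$ of a plt blow-up $\sigma$ of $x$; see
\cite[proof of Lemma~1]{Xu14} and \cite[\S2]{LX20}. Put $v=\ord_P$. Then
$a(v)=0$, which proves (i). If $\tau>0$, then \eqref{eq:kappa} gives
$a_\eps(v)<\eps\kappa v(\mathfrak c)$. Hence
$v(\mm)<v(\mathfrak c)\leq v(I_F)$, which proves (ii). Finally, $-P$ is
$\sigma$-ample, so (iii) holds with $\mathfrak b=\sigma_*\OO(-mP)$ and
$t=A(v)/m$ for sufficiently divisible $m$.
\end{proof}

\subsection{Moving the point along a curve}

We use the following form of Kawamata's positivity theorem; see
\cite[Theorem~2]{Kaw98} and \cite[Theorem~0.1]{Amb04}.

\begin{theorem}\label{thm:kawamata}
Let $p:P\to B$ be a surjective morphism with connected fibers from a smooth
projective variety to a smooth curve. Let $\Delta$ be a $\Q$-divisor with
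simple normal crossing support and horizontal coefficients less than one.
Assume that $p_*\OO_P(\lceil-\Delta\rceil)$ has rank one and that
$K_{P/B}+\Delta\sim_\Q p^*\Lambda$. For $b\in B$, let $t_b$ be the largest $t$
such that $(P,\Delta+tp^*b)$ is sub-lc near $p^{-1}(b)$. Then
$\deg\Lambda\geq\sum_b(1-t_b)$.
\end{theorem}

\begin{proposition}\label{prop:curve}
Let $f:B\to X$ be a nonconstant map from a smooth projective curve. Assume
that $f(B)$ meets $X_k$ and lies in the open set where $X$ is smooth and $\FF$
is a subbundle of $T_X$. If $f^*\FF^\vee$ is nef or zero, then $\delta\geq1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:valuation} to the geometric generic point of $B$. After
replacing $B$ by a finite cover, we may assume that its data are defined over
$\C(B)$. Put $\XX=X_{\mathrm{sm}}\times B$, and let $\Sigma\simeq B$ be the
graph of $f$. We regard $v=\ord_P$ as a valuation on $\XX$ with center
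$\Sigma$, and extend $\mathfrak b$ to $\XX$. The generic fiber of $P\to B$ is
geometrically irreducible. Put $\ell=\deg f^*(-K_X)>0$, and suppose that
$\delta<1$.

\smallskip\noindent\textbf{The ideals.}
The valuation $v$ filters $W\otimes\OO_B$ by subbundles. Refine this filtration
by the Harder--Narasimhan filtrations of its graded pieces, obtaining
\[
 0=\WW_0\subset\WW_1\subset\cdots\subset\WW_s=W\otimes\OO_B.
\]
Let $r_j$ and $\mu_j$ be the rank and slope of $\WW_j/\WW_{j-1}$, and let
$a_j$ be the least value of $v$ on the generic fiber of $\WW_j$. The image
$\overline\WW_j$ of $\WW_j$ in the graded piece of weight $a_j$ has minimal
slope $\mu_j$. With $c_j=\delta r_j/(kq)$, we have
\begin{equation}\label{eq:zero}
 k\sum_jc_j=\delta,\qquad \sum_jc_j\mu_j=0,
\end{equation}
the second equality because $W\otimes\OO_B$ has degree zero.

Let $\mathfrak a_j\subset\OO_\XX$ be the base ideal of $\WW_j$. Then
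$v(\mathfrak a_j)=a_j$ and $\sum_jc_jv(\mathfrak a_j)=\delta S_k(v)$. For any
valuation $w$ whose center contains $\Sigma$, a basis compatible with the flag
$\WW_\bullet$ shows that $\sum_jc_jw(\mathfrak a_j)\leq\delta S_k(w)$. By
Lemma~\ref{lem:valuation}(i), the pair
$\bigl(\XX,I_\Sigma^\tau\prod_j\mathfrak a_j^{c_j}\bigr)$ is lc at the generic
point of $\Sigma$, and $v$ is an lc place.

Choose a projective log resolution $\pi:Y\to\XX$ of $I_\Sigma$, the
$\mathfrak a_j$ and $\mathfrak b$ on which $P$ appears. Let $G_0$, $G_j$ and
$G_{\mathfrak b}$ be the divisors of these ideals, and put
\[
 G=\tau G_0+\sum_{j\geq1}c_jG_j.
\]
Write $p:P\to B$ for the projection and $\Phi$ for the class of a fiber.

\smallskip\noindent\textbf{Claim.}
The class $-G|_P+\delta\ell\,\Phi$ is nef.

\smallskip
Evaluation gives a surjection
$p^*\WW_j\to p^*f^*\OO_X(-kK_X)\otimes\OO_P(-G_j)$. The coefficient of $P$ in
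$G_j$ is $a_j$, so this map kills the sections with $v>a_j$ and factors through
$p^*\overline\WW_j$. Hence $-G_j|_P+(k\ell-\mu_j)\Phi$ is nef. Similarly,
$I_\Sigma/I_\Sigma^2=f^*\Omega_X$ gives a surjection
$p^*f^*\Omega_X\to\OO_P(-G_0)$. If $\tau>0$, Lemma~\ref{lem:valuation}(ii)
shows that it kills the conormal bundle of $\FF$. It then factors through
$p^*f^*\FF^\vee$, so $-G_0|_P$ is nef. Adding these classes and using
\eqref{eq:zero} proves the claim.

\smallskip\noindent\textbf{Perturbation.}
Since $\XX$ is smooth, there is an effective exceptional $\Q$-divisor $G'$
such that $-G'$ is $\pi$-ample. Scale it so that its coefficient along $P$ is
$A(v)$. For small rational $\eta>0$, put
$G''=(1-\eta)tG_{\mathfrak b}+\eta G'$. By Lemma~\ref{lem:valuation}(iii), the
coefficient of $G''$ along $P$ is $A(v)$, and its coefficient along any other
prime divisor whose image contains $\Sigma$ is smaller than the log
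discrepancy of that divisor. Also $-G''$ is $\pi$-ample, so
$-G''|_P+\gamma\Phi$ is ample for some integer $\gamma$.

Choose a rational $0<\eps<1$ so small that
$\ell'=(1-\eps)\delta\ell+\eps\gamma<\ell$. Put
\[
 G_\eps=(1-\eps)G+\eps G'',\qquad G_\eps-K_{Y/\XX}=P+R.
\]
The class $-G_\eps|_P+\ell'\Phi$ is ample by the claim. The divisor $R$ does
not contain $P$, its negative part is exceptional, and its components whose
images contain $\Sigma$ have coefficients less than one.

\smallskip\noindent\textbf{The contradiction.}
We have
\[
 \lceil-R\rceil-P=K_Y+\{R\}-\pi^*K_\XX-G_\eps,
\]
and $-G_\eps$ is $\pi$-ample. Relative Kawamata--Viehweg vanishing shows that
the restriction map
\[
 \pi_*\OO_Y(\lceil-R\rceil)\longrightarrow
 \mathcal I:=p_*\OO_P(\lceil-R\rceil)
\]
is surjective. Its source is an ideal of $\OO_\XX$ which is trivial at the
generic point of $\Sigma$. Thus $\mathcal I$ is a nonzero ideal of $\OO_B$.

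Take a $\Q$-divisor $\Lambda'$ of degree $\ell'$ on $B$, and a general
effective $R'\sim_\Q p^*\Lambda'-G_\eps|_P$ with small coefficients. Put
$\Delta=R|_P+R'$. Then $p_*\OO_P(\lceil-\Delta\rceil)=\mathcal I$, and
adjunction gives
\[
 K_{P/B}+\Delta\sim_\Q p^*(f^*K_X+\Lambda').
\]
If $t_b>1$ for some $b$, then $\lceil-\Delta\rceil\geq p^*b$ near
$p^{-1}(b)$, contrary to $\mathcal I\subset\OO_B$. Hence all $t_b\leq1$, and
Theorem~\ref{thm:kawamata} gives $\ell'-\ell\geq0$. This is a contradiction.
\end{proof}

\subsection{Proof of the general criterion}

Slopes are taken with respect to $-K_X$.

\begin{corollary}\label{cor:positive}
If $\delta_k<1$, then $\FF_k$ contains a nonzero $\Aut(X)$-invariant subsheaf
of positive degree which is saturated in $T_X$.
\end{corollary}

\begin{proof}
A general complete intersection curve of large degree meets $X_k$ and avoids
any given subset of codimension two. If $\FF_k=0$ or
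$\mu_{\max}(\FF_k)\leq0$, the Mehta--Ramanathan theorem \cite{MR82} shows that
the restriction of $\FF_k^\vee$ to this curve is zero or nef.
Proposition~\ref{prop:curve} would then give $\delta_k\geq1$. So the maximal
destabilizing subsheaf of $\FF_k$ has positive degree. It is saturated, and it
is invariant by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:index}]
The theorem follows from Corollary~\ref{cor:positive} and \eqref{eq:limit}.
A Fano manifold is rationally connected, so it has very free rational curves
through general points avoiding any given subset of codimension two. Every
nonzero torsion-free quotient of $T_X$ has positive degree on such a curve. If
$\Pic(X)=\mathbb ZK_X$, it follows that $c_1(T_X/\GG)=-aK_X$ with $a\geq1$ for
every saturated $\GG\subsetneq T_X$. Thus $\GG$ has nonpositive degree.
\end{proof}

\section{Hecke curves and subsheaves of positive degree}\label{sec:hecke}

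Let $g\geq3$ and $M=\SU_C(n,L)$, so that $N=(n^2-1)(g-1)$. This is a locally
factorial unirational Fano variety with Picard group $\mathbb Z$ \cite{DN89}.
The stable locus $M^s$ is smooth, and its complement has codimension at least
$2(n-1)(g-1)-1$. Let $\MM$ be the smooth stack of all rank-$n$ bundles with
determinant $L$, and let $\EE$ be its universal bundle. The non-stable locus
has codimension at least two in $\MM$, so line bundles and sections of vector
bundles extend from the stable locus to $\MM$. The group
$\Gamma=\Pic^0(C)[n]$ acts on $M$ by tensor product. The bundle $\End_0\EE$
descends to a $\Gamma$-equivariant bundle on $M^s\times C$, and
$\Omega_M|_{[E]}=H^0(C,\End_0E\otimes K_C)$.

\subsection{Levels and the degree estimate}

A bundle $E$, a point $y\in C$ and a nilpotent endomorphism $\xi$ of rank one
of $E_y$ give a Hecke family $\Pp^1\to\MM$ through $E$. In a frame at $y$ with
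uniformizer $z$, it modifies the gluing by $\exp(t\xi/z)$; see
\cite[\S4.1]{WW26}. Its tangent vector at $E$ is the class of $\xi/z$ in
$H^1(C,\End_0E)$. The \emph{level} $\lev\NN$ of a line bundle is its degree on
these families, and the level of a sheaf is that of its determinant. We use
the following facts from \cite{WW26}.

\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item\label{H1}
The sheaf $T_M$ is stable and has level $2n$
\cite[Theorem~1.2 and Proposition~4.5]{WW26}. A general Hecke curve lies in
$M^s$ and avoids any given subset of codimension two
\cite[Proposition~4.2]{WW26}.

\item\label{H2}
The level of a $\Gamma$-linearized line bundle is divisible by $n$. This is the
commutator calculation of \cite{BLS98}, as recalled in \cite[\S6]{WW26}.

\item\label{H3}
Let $\GG\subsetneq T_M$ be saturated, with annihilator $Q\subset\Omega_M$.
For general $(E,y)$, let $U\subset\End_0E_y$ be the space of values at $y$ of
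the Higgs fields in $Q|_{[E]}$. Then, for general $\xi$,
\[
 \lev(T_M/\GG)\geq\dim[U,\xi]+1,\qquad
 \dim[U,\xi]\geq\frac{2n-2}{n^2-1}\dim U.
\]
Moreover, the graded pieces of the filtration of $Q|_{[E]}$ by order of
vanishing at $y$ have nonincreasing dimensions.
\end{enumerate}

The inequalities in \ref{H3} are the estimates of \cite[\S5.1]{WW26} for the
adjoint representation, in which only simple poles are retained. The two
summands in the first are the ranks of the trace pairings of $U$ with
$[\End_0E_y,\xi]$ and with $\C\xi$. The last assertion is
\cite[Lemma~3.10]{WW26}.

\begin{lemma}\label{lem:evaluation}
Let $y\in C$, and let $\mathcal U\subset\End_0\EE_y$ be a $\Gamma$-invariant
subsheaf on $M^s$ of rank $u$, where $0<u<n^2-1$. Then
$\lev\mathcal U\leq-n$.
\end{lemma}

\begin{proof}
The bundle $\End_0\EE_y$ is trivial on Hecke curves with modification point
different from $y$. Hence $\lev\mathcal U\leq0$, and by \ref{H2} it suffices to
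exclude level zero. In that case $\det\mathcal U$ is trivial, and it defines a
nonzero section $s$ of $\bigwedge^u\End_0\EE_y$ on $\MM$.

Put $V=\bigwedge^u\mathfrak{sl}_n$, and let $V=\bigoplus V_j$ be the weight
decomposition for the highest coroot. Every frame of $E_y$ gives a Hecke
family with modification point $y$. On it, $\bigwedge^u\End_0\EE_y$ is
$\bigoplus V_j\otimes\OO_{\Pp^1}(j)$; this is the description of the family in
\cite[\S4.2]{WW26}, taken modulo $z$. Thus $s(E)\in\bigoplus_{j\geq0}V_j$ in
every frame. The $\SL_n$-submodule generated by $s(E)$ therefore has no
negative weights for the highest coroot, so it is trivial. The general fiber of
$\mathcal U$ is then a nonzero proper ideal of $\mathfrak{sl}_n$, which is
impossible.
\end{proof}

\begin{lemma}\label{lem:semistable}
In \ref{H3}, assume that $\GG$ is $\Gamma$-invariant. Put $u=\dim U$ and
$\widetilde U=U\oplus\C\,\mathrm{id}$. Then every subspace $V'\subset E_y$
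satisfies
\begin{equation}\label{eq:semistable}
 \dim\{\psi\in\widetilde U:\psi(E_y)\subset V'\}\leq\frac{u+1}n\dim V'.
\end{equation}
The same holds for the transposed maps on $E_y^\vee$.
\end{lemma}

\begin{proof}
Let $h(V')$ be the left side of \eqref{eq:semistable} minus the right side.
Then $h(0)=h(E_y)=0$, and
\[
 h(V')+h(V'')\leq h(V'+V'')+h(V'\cap V'').
\]
Hence $h$ has a unique largest maximizer. Suppose that $\max h>0$ for general
$(E,y)$. The largest maximizers are then nonzero and proper. By uniqueness they
depend rationally on $(E,y)$, so they define a subbundle $E'\subset E$ of rank
$0<n'<n$ for general $E$. Since $\GG$ is invariant, the subbundle attached to
$E\otimes\gamma$ is $E'\otimes\gamma$ for every $\gamma\in\Gamma$.

The rational map $M\dashrightarrow\Pic(C)$, $[E]\mapsto\det E'$, is constant
because $M$ is unirational. Thus $\gamma^{n'}$ is trivial for all
$\gamma\in\Gamma$, a contradiction. The same argument applies to $E^\vee$.
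\end{proof}

\subsection{The corank bound}

\begin{theorem}\label{thm:corank}
Let $0\neq\GG\subsetneq T_M$ be a saturated $\Gamma$-invariant subsheaf of
positive degree. Then
\[
 \rk(T_M/\GG)\leq\min\Bigl\{3n-3,\frac{n^2-1}2\Bigr\}.
\]
\end{theorem}

\begin{proof}
By \ref{H1}, the level of $T_M/\GG$ lies strictly between $0$ and $2n$. It
therefore equals $n$, by \ref{H2}. With $u=\dim U$, \ref{H3} gives
\begin{equation}\label{eq:rho}
 \dim[U,\xi]\leq n-1,\qquad u\leq\frac{n^2-1}2.
\end{equation}
Fix a general $y$, and filter the sheaf $Q$ by order of vanishing at $y$. The
graded pieces are invariant subsheaves of $\End_0\EE_y$ of rank at most $u$.
Their levels add up to $-n$, so Lemma~\ref{lem:evaluation} shows that only one
of them is nonzero. Thus $\rk(T_M/\GG)=u$. It remains to prove $u\leq3n-3$.

Write $\xi=e\otimes\lambda$, where $e\in E_y$, $\lambda\in E_y^\vee$ and
$\lambda(e)=0$. An element $\phi\in U$ commutes with $\xi$ if and only if
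$\phi e=ae$ and $\lambda\phi=a\lambda$ for some $a\in\C$. Let
$U_0\subset\widetilde U$ consist of the corresponding maps $\psi=\phi-a$. By
\eqref{eq:rho}, $\dim U_0\geq u-n+1$. Define
\[
 V'=\sum_{\psi\in U_0}\psi(\ker\lambda)\subset\ker\lambda,\qquad
 V''=\sum_{\psi\in U_0}\psi^t(e^\perp)\subset e^\perp\subset E_y^\vee.
\]
The map $\phi\mapsto[\phi,\xi]$ on $U$ has constant rank as $\xi$ varies near
a general point of its orbit. An element of its kernel therefore extends to a
local section of the family of kernels. Differentiating gives
$[\psi,\xi']\in[U,\xi]$ for every $\psi\in U_0$ and every tangent vector $\xi'$
to the orbit at $\xi$. Take $\xi'=e'\otimes\lambda$ with $e'\in\ker\lambda$,
and $\xi'=e\otimes\lambda'$ with $\lambda'\in e^\perp$. We obtain
\[
 V'\otimes\lambda+e\otimes V''\subset[U,\xi].
\]
The two summands meet in dimension at most one, so
$\dim V'+\dim V''\leq n$. After transposing if necessary, we may assume that
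$\alpha=\dim V'\leq n/2$.

Every $\psi\in U_0$ maps $E_y$ into $\ker\lambda$, and maps $\ker\lambda$ into
$V'$. Requiring $\psi(E_y)\subset V'$ thus imposes at most $n-1-\alpha$ linear
conditions on $U_0$. Lemma~\ref{lem:semistable} gives
\[
 (u-n+1)-(n-1-\alpha)\leq\frac{(u+1)\alpha}n.
\]
Rearranging, we find
\[
 u+1\leq n+\frac{n(n-1)}{n-\alpha}\leq3n-2.\qedhere
\]
\end{proof}

\subsection{Vanishing orders of twisted forms}

The next lemma is analogous to Hwang's bound for divisors on Grassmannians
\cite{Hwa06}. For a section $\omega$ of a vector bundle, $v(\omega)$ denotes
the value of $v$ on the ideal generated by its local coefficients.

\begin{lemma}\label{lem:lct}
Let $\NN$ be a line bundle of level $m>0$, and let
$0\neq\omega\in H^0(M^s,\Omega_M^c\otimes\NN)$. Then $v(\omega)\leq mA(v)$ for
every valuation $v$ whose center meets $M^s$.
\end{lemma}

\begin{proof}
Evaluation at $2g-1$ distinct points $y_j'$ embeds $\Omega_{M^s}$ in
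$\bigoplus_j\End_0\EE_{y_j'}$. Hence $\omega$ gives a nonzero section
$\widetilde\omega$ of
$\bigwedge^c\bigl(\bigoplus_j\End_0\EE_{y_j'}\bigr)\otimes\NN$ on $\MM$, and
$v(\omega)\leq v(\widetilde\omega)$.

Let $E$ be a stable bundle in the center of $v$. The classes of $\xi/z$, with
$y$ outside any given finite set, span $H^1(C,\End_0E)$: a Higgs field
annihilating all of them vanishes on an open subset of $C$. We can therefore
choose a basis of such classes supported at distinct points $y_1,\ldots,y_N$,
all different from the $y_j'$. Performing the corresponding modifications
simultaneously gives a morphism $(\Pp^1)^N\to\MM$. It sends the origin to $E$,
and the induced map to $M^s$ is \'etale there.

The bundles $\End_0\EE_{y_j'}$ pull back to trivial bundles, and $\NN$ pulls
back to $\OO(m,\ldots,m)$. Some coefficient of $\widetilde\omega$ thus becomes
a nonzero polynomial of degree at most $m$ in each variable. Degenerating it to
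a monomial by a one-parameter subgroup of the torus, and using semicontinuity,
we see that its lc threshold at the origin is at least $1/m$. This proves the
lemma.
\end{proof}

\section{The degree estimates for leaves and K-semistability}\label{sec:leaves}

For a subvariety $F$ of dimension $d\geq1$ in a Fano variety $X$, with
normalization $F^\nu$, put
\[
 \nu(F)=\frac{(K_{F^\nu}-K_X|_{F^\nu})\cdot(-K_X)^{d-1}}{(-K_X)^d\cdot F}.
\]
When $F$ and $X$ are smooth, this is the normalized degree of the normal
bundle.

\subsection{The upper bound}

We use subadjunction in the following form. Let $Y$ be normal and projective,
let $\Delta\geq0$ with $K_Y+\Delta$ $\Q$-Cartier, and let $Z$ be an lc center
of $(Y,\Delta)$, the pair being lc at the generic point of $Z$. Then
$(K_Y+\Delta)|_{Z^\nu}-K_{Z^\nu}$ is the sum of an effective divisor and the
pushforward of a nef divisor from a birational model
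\cite[Theorem~1.1]{FH23}.

\begin{proposition}\label{prop:upper}
For a Fano variety $X$ there is a sequence $\eps_k\to0$ with the following
property. If $\delta_k\leq1$ and a leaf $F$ of $\FF_k$ has codimension
$c\leq N-2$, then
\[
 \nu(F)\leq\frac{c+2}{N+1}+\eps_k.
\]
\end{proposition}

\begin{proof}
Fix a very ample $H=-aK_X$, and put $d=N-c$ and $j=d-1$. Let $Y_0$ be the
common zero locus of $j$ general sections of $H$, and let $w$ be the order of
vanishing along $Y_0$. Asymptotically, the graded pieces of $H^0(X,mH)$ for $w$
are $\Sym^i\C^j\otimes H^0(Y_0,(m-i)H)$. The limiting density of $t=i/m$ is
proportional to $t^{j-1}(1-t)^{N-j}$, so $aS(w)=j/(N+1)$. For general $Y_0$,
the number $S_k(w)$ depends only on $k$ and $j$. There are finitely many values
of $j$, so we can choose $\eps_k\to0$, independently of $F$, with
\begin{equation}\label{eq:remainder}
 1-aS_k(w)\leq\frac{c+2}{N+1}+\eps_k.
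\end{equation}

Choose a basis type divisor $D$ adapted both to $w$ and to a minimizer with
center $F$. The pair $(X,\delta_kD)$ is lc at the generic point of $F$, and $F$
is an lc center. Let $Y$ be the closure of a general fiber of the morphism
$X\setminus Y_0\to\Pp^{j-1}$ defined by the $j$ sections. It is a normal
complete intersection, containing $Y_0$ as a divisor in $|H|_Y|$. We can write
\[
 D|_Y=S_k(w)Y_0+D',\qquad
 0\leq D'\sim_\Q-\bigl(1-aS_k(w)\bigr)K_X|_Y.
\]
The surface $Z=F\cap Y$ is irreducible and is not contained in $Y_0$.
Restricting a log resolution of $(X,D)$ to the general fiber shows that
$(Y,\delta_kD')$ is lc at the generic point of $Z$, with $Z$ an lc center.
Subadjunction gives
\[
 (K_{Z^\nu}-K_Y|_{Z^\nu})\cdot H\leq\delta_kD'\cdot H\cdot Z.
\]
By Bertini's theorem and adjunction, $K_Y$ and $K_{Z^\nu}$ are the restrictions
of $K_X+(j-1)H$ and $K_{F^\nu}+(j-1)H$. The left side therefore equals
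$(K_{F^\nu}-K_X|_{F^\nu})\cdot H^{d-1}$. Now use $\delta_k\leq1$ and
\eqref{eq:remainder}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $g\geq3$ and $X=M$. If $\FF_k$ has corank $c$ with
$c+1<2(n-1)(g-1)-1$, then its general leaf $F$ satisfies
\[
 \nu(F)\geq\frac1{2(2n+1)}.
\]
\end{proposition}

\begin{proof}
Put $\NN=\det(T_M/\FF_k)$ and $m=\lev\NN$. By \ref{H1} and \ref{H2}, $m\geq n$.
The foliation is defined by a section
$\omega\in H^0(M^s,\Omega_M^c\otimes\NN)$ without divisorial zeros.

Choose a resolution $\mu:M'\to M$ on which the fibration extends to a morphism
$\pi:M'\to T$ with $T$ smooth and projective. A general fiber $F'$ is a
resolution of $F$. Let $P_i$ be the $\mu$-exceptional prime divisors meeting
$F'$, and put $A_i=A(\ord_{P_i})$. Near $F'$, the line bundle $\pi^*K_T$ is a
subbundle of $\Omega^c_{M'}$, and it agrees with $\mu^*\NN^{-1}$ away from the
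$P_i$. Thus, for some integers $m_i$,
\begin{equation}\label{eq:two-classes}
 \mu^*\NN|_{F'}\sim\sum_im_iP_i|_{F'},\qquad
 K_{F'}-\mu^*K_M|_{F'}\sim\sum_i(A_i-1)P_i|_{F'}.
\end{equation}
When $\mu(P_i)$ meets $M^s$, the integer $m_i$ is the vanishing order along
$P_i$ of the pullback of $\omega$ as a differential form.

Intersect \eqref{eq:two-classes} with $(-\mu^*K_M)^{d-1}$, where $d=N-c$. The
divisor $P_i$ contributes only if $\dim\mu(P_i\cap F')=d-1$. In that case
$\mu(P_i)$ has codimension at most $c+1$, so it meets $M^s$, and $A_i\geq2$. At
the generic point of $P_i$, the cokernel of
$\mu^*\Omega_M^c\to\Omega^c_{M'}$ is killed by the Jacobian determinant of
$\mu$, as one sees from the Smith normal form of $d\mu$. This determinant has
order $A_i-1$. Lemma~\ref{lem:lct} now gives
\[
 m_i\leq(A_i-1)+\ord_{P_i}(\omega)\leq(A_i-1)+mA_i\leq(2m+1)(A_i-1).
\]
Since $\NN\sim_\Q-\frac m{2n}K_M$, we conclude that
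\[
 \nu(F)\geq\frac m{2n(2m+1)}\geq\frac1{2(2n+1)}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c_n=\min\{3n-3,\lfloor(n^2-1)/2\rfloor\}$. For $g\geq14$ we have
\begin{equation}\label{eq:numerics}
 N+1\geq13(n^2-1)+1>2(2n+1)(c_n+2).
\end{equation}
Indeed, for $n=2,3,4$ the second inequality reads $40>30$, $105>84$ and
$196>162$. For $n\geq5$ it is equivalent to $n^2-2n-10>0$.

Suppose that $\delta_k<1$. By Corollary~\ref{cor:positive}, $\FF_k$ contains a
$\Gamma$-invariant subsheaf of positive degree which is saturated in $T_M$.
Theorem~\ref{thm:corank} shows that the corank $c$ of $\FF_k$ is at most $c_n$.
Propositions~\ref{prop:upper} and~\ref{prop:lower} therefore apply to a general
leaf $F$, and give
\[
 \frac1{2(2n+1)}\leq\nu(F)\leq\frac{c_n+2}{N+1}+\eps_k.
\]
For large $k$ this contradicts \eqref{eq:numerics}. Hence $\delta_k\geq1$ for
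all large divisible $k$, and \eqref{eq:limit} completes the proof.
\end{proof}

\end{document}
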